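\documentclass[10pt,a4paper]{scrartcl}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsthm,amsmath,enumitem,hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Trop}{Trop}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\Lat}{Lat}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\dv}{div}
\newcommand{\cht}{\operatorname{ch}^{\mathrm{trop}}}
\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\PP}{\mathbb P}
\newcommand{\mL}{\mathcal L}
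\newcommand{\mN}{\mathcal N}
\newcommand{\mO}{\mathcal O}
\newcommand{\mP}{\mathcal P}
\newcommand{\mT}{\mathcal T}
\newcommand{\bI}{\mathbf I}
\newcommand{\oV}{\overline V}
\newcommand{\hT}{\widehat T}

\begin{document}

\title{\large Refined Tropicalizations for Arbitrary Subvarieties of Tori}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Gross attached to every schön subvariety of an algebraic torus a relative refined $\chi_y$-genus with coefficients in the ring of lattice polytopes. We extend it to all subvarieties, and to all varieties mapping to the torus, by allowing rational polytopes. The extension is additive, it is multiplicative on intersections of general translates, and counting lattice points returns the $\chi_y$-genus. We show that the larger ring is forced: it is the ring of conditions for the $\chi_y$-genus, and from dimension three on no extension with bounded denominators exists, even for smooth subvarieties. As a consequence, every subvariety has a refined tropicalization, which specializes to the ordinary tropicalization and to Esterov's tropical characteristic class. For local complete intersections we determine exactly when the product formula holds.
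\end{abstract}

\section{Introduction}

Every subvariety of the torus $T=(\C^*)^n$ has a tropicalization, and intersecting general translates corresponds to multiplying tropical cycles. This paper asks whether a refinement which remembers the $\chi_y$-genus can exist in the same generality.

For generic complete intersections, the $\chi_y$-genus was computed from the Newton polytopes by Danilov and Khovanski\u\i\ \cite{DK86}, and in closed form by Di Rocco, Haase, and Nill \cite{DHN19}. Gross \cite[Thm.\ 1.1]{Gro17} explained their formula by means of the ring $\mL(M)$ of lattice polytopes, where $M=\Z^n$ is the character lattice. He assigned to every \emph{schön} subvariety $Z\subseteq T$ a class $\chi_y^T(Z)\in (y-1)^{-n}\mL(M)[y]$. The lattice point count $\Lat$ recovers $\chi_y(Z)$ from this class, generic schön intersections go to products, and
\begin{equation}\label{eq:hyp}
\chi_y^T(V(f))=\frac{1-[\Delta]}{1-[\Delta]y}
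\end{equation}
for generic $f$ with Newton polytope $\Delta$. The construction uses the normal bundle of a smooth closure of $Z$ transversal to the toric boundary. It does not apply to singular varieties, nor to the parabola $x_2=(x_1-1)^2$.

For the Euler characteristic no such restriction is needed: Esterov \cite{Est18} constructed additive and multiplicative tropical characteristic classes for all subvarieties of $T$. In $K$-theory, one has the motivic Chern class in any fixed compactification \cite{BSY10}, a $K$-theoretic ring of conditions \cite{DGM26}, and the $K$-tropicalization of Kennedy-Hunt and Ranganathan \cite{KR25}, which records the structure sheaf of an arbitrary subscheme. To our knowledge, none of this has led to a version of Gross's theorem without the schön hypothesis. In fact, we will see that the literal generalization is false.

To find the correct statement, we count the points of a polytope $P$ in all translates of the lattice. This gives a function
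\begin{equation*}
[P](\alpha)=|P\cap(\alpha+M)|
\end{equation*}
on the compact torus $\hT=M_\R/M$. The functions coming from \emph{rational} polytopes span a ring $\mP(M)\supseteq\mL(M)$, whose product is convolution with respect to the Euler characteristic, and $\Lat$ is evaluation at $0$. Now $\hT$ also parametrizes the unitary local systems of rank one on $T$. It turns out that the value of Gross's class at $\alpha$ is, up to the factor $(y-1)^n$, the $\chi_y$-genus of $Z$ with coefficients in the local system $\alpha$. This description makes sense for every \emph{variety over $T$}, that is, every variety $Z$ with a morphism to $T$. We write $tZ$ for the same variety with the morphism translated by $t\in T$. The following is proved in Section \ref{sec:genus}.

\begin{thm}\label{thm:main}
Every variety $Z$ over $T$ has a class
\begin{equation*}
\chi_y^T(Z)\in\frac1{(y-1)^n}\mP(M)[y]\subseteq \mP(M)[[y]]\ ,
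\end{equation*}
which is additive with respect to stratifications and has the following properties.
\begin{enumerate}[label=(\roman*)]
\item We have $\chi_y(Z)=(y-1)^n\Lat\big(\chi_y^T(Z)\big)$.
\item For schön subvarieties it is Gross's class. In particular, \eqref{eq:hyp} holds.
\item For any two varieties $Z$ and $Z'$ over $T$, and all $t$ in a dense open subset of $T$,
\begin{equation*}
\chi_y^T(Z\times_T tZ')=\chi_y^T(Z)\cdot\chi_y^T(Z')\ .
\end{equation*}
\end{enumerate}
\end{thm}

For subvarieties, $Z\times_TtZ'$ is just $Z\cap tZ'$. Part (iii) is the main point. It is a Hodge-theoretic analogue of Parseval's identity for multiplicative character sums over a field with $y$ elements.

In Section \ref{sec:values} we show that neither the invariant nor its ring of values can be made smaller. Let $\mP_r(M)$ be the subring spanned by the polytopes with vertices in $\frac1rM$, so that $\mP_1(M)=\mL(M)$.

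\begin{thm}\label{thm:optimal}
\leavevmode
\begin{enumerate}[label=(\roman*)]
\item The classes $\chi_y^T(Z)$ span $\mP(M)[y,(y-1)^{-1}]$ over $\Z[y,(y-1)^{-1}]$.
\item We have $\chi_y^T(Z)=\chi_y^T(Z')$ if and only if $\chi_y(Z\times_TtY)=\chi_y(Z'\times_TtY)$ for every variety $Y$ over $T$ and general $t\in T$.
\item Let $n\geq3$ and $r\geq1$. There is no way to assign elements of $\mP_r(M)_\Q[[y]]$ to the smooth closed subvarieties of $T$ such that \eqref{eq:hyp} and parts (i) and (iii) of Theorem \ref{thm:main} hold.
\end{enumerate}
\end{thm}

In Section \ref{sec:trop} we apply the tropical Chern character and obtain a refined tropicalization $\Trop_y(Z)$ for every subvariety. It has the same support as $\Trop(Z)$, and it specializes both to $\Trop(Z)$ and to Esterov's class. We also determine the exact range of the product formula for local complete intersections, which include all smooth subvarieties and all hypersurfaces. For $Y\subseteq T\subseteq\PP^n$, let $e_j(Y)$ be the Euler characteristic of the intersection of $Y$ with a general linear subspace of codimension $j$.

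\begin{thm}\label{thm:range}
Let $Z,Z'\subseteq T$ be closed, pure-dimensional local complete intersections. The following are equivalent.
\begin{enumerate}[label=(\alph*)]
\item $\chi_y^T(Z\cap Z')=\chi_y^T(Z)\cdot\chi_y^T(Z')$.
\item $\Trop_y(Z\cap Z')=\Trop_y(Z)\cdot\Trop_y(Z')$.
\item $e_j(Z\cap Z')=e_j(Z\cap tZ')$ for all $j$ and general $t\in T$.
\end{enumerate}
\end{thm}

Several ingredients come from earlier work. Passing from polytopes to functions on $\hT$ is the numerical form of the coherent-constructible correspondence \cite{Bon06,FLTZ11}. The computation of twisted Hodge numbers by rounding divisors goes back to Esnault and Viehweg \cite{EV92}, and their polyhedral dependence on the twist is known from work of Libgober and Budur, see \cite{Bud09}. On toric varieties, Lemma \ref{lem:key} below corresponds to the line bundle resolutions of Hanlon, Hicks, and Lazarev \cite{HHL24}. The use of general linear sections to detect vanishing cycles at infinity is in the spirit of \cite{Tib98}.

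\section{Preliminaries}

Varieties are reduced separated schemes of finite type over $\C$, subvarieties are locally closed, and fibre products carry the reduced structure. We write $e$ for the Euler characteristic with compact supports, and $N$ for the dual lattice of $M$. As in \cite{Gro17}, the $\chi_y$-genus is normalized by $\chi_y(\C^*)=y-1$, that is,
\begin{equation*}
\chi_y(Z)=\sum_{i,p}(-1)^i\dim\Gr_F^pH^i_c(Z,\C)\,y^p\ .
\end{equation*}

\subsection*{The ring of rational polytopes}

Let $\mP(M)$ be the group of functions on $\hT$ generated by the $[P]$ for nonempty rational polytopes $P\subseteq M_\R$. Cutting $M_\R$ into translates of a half-open cube shows that $\mP(M)$ is the group spanned by the indicator functions $1_P$, modulo translations by $M$. It also shows that $\mP(M)$ consists of the periodic functions $M_\R\to\Z$ which are constant on the relatively open cells of some locally finite arrangement of rational hyperplanes. Such a function is determined by its values at rational points.

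The Euler integral $\int\phi\,de$ is the sum of $(-1)^{\dim C}\phi(C)$ over the cells $C$ of a decomposition adapted to $\phi$. It makes sense for functions with values in any abelian group and satisfies Fubini's theorem \cite{Sch91}. We make $\mP(M)$ a ring by
\begin{equation*}
(\phi\cdot\psi)(\alpha)=\int_{\hT}\phi(\alpha+\beta)\psi(-\beta)\,de(\beta)\ .
\end{equation*}
A nonempty polytope has Euler characteristic $1$, so the convolution of $1_P$ and $1_Q$ on $M_\R$ is $1_{P+Q}$. Pushing forward to $\hT$ gives $[P]\cdot[Q]=[P+Q]$. We put $\Lat(\phi)=\phi(0)$.

\subsection*{Good compactifications}

Let $f\colon V\to T$ be a morphism from a smooth quasi-projective variety of pure dimension $d$. A \emph{good compactification} is a smooth projective $\oV\supseteq V$ such that $D=\oV\setminus V$ is a simple normal crossings divisor. It can be chosen so that $f$ extends to a morphism to any given projective toric compactification of $T$. The map $m\mapsto\dv(f^*x^m)$ extends linearly from $M$ to $M_\R$, with values in the real divisors supported on $D$. We set
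\begin{equation*}
\mO_\alpha=\mO_{\oV}(\lfloor\dv\alpha\rfloor)\ ,\qquad
\Lambda_{\oV}=\sum_{p=0}^d(-1)^{d-p}\big[\Omega^{d-p}_{\oV}(\log D)\big]y^p\in K(\oV)[y]\ .
\end{equation*}
The class $[\mO_\alpha]$ depends only on $\alpha$ modulo $M$. It is constant on the cells of a locally finite rational hyperplane arrangement.

Call a smooth closed subvariety $Y\subseteq\oV$ of codimension $k$ \emph{transversal} if it meets all intersections of components of $D$ transversally. Then $Y$ is a good compactification of $Y\cap V$. The components of $D$ restrict to reduced divisors on $Y$ without common components, so $\mO_\alpha$ restricts to the bundle $\mO_\alpha$ of $Y$. The logarithmic conormal sequence gives
\begin{equation}\label{eq:conormal}
\Lambda_{\oV}|_Y=y^k\lambda_{-y^{-1}}[\mN^\vee_{Y/\oV}]\cdot\Lambda_Y\ ,
\end{equation}
where $\lambda_s[\mathcal E]=\sum_i[\bigwedge^i\mathcal E]s^i$.

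\subsection*{Morelli's map}

The ring $\mL(M)$ is generated by the lattice polytopes, subject to the scissors and translation relations. It has an obvious ring homomorphism to $\mP(M)$, compatible with $\Lat$. For a smooth projective toric compactification $X$ of $T$, Morelli \cite{Mor93} constructed an injective ring homomorphism $\bI_X\colon K(X)\to\mL(M)$. It sends $[\mO_X(A)]$ to $[P_A]$ for every ample invariant divisor $A$ with polytope $P_A$, and the images of the $\bI_X$ exhaust $\mL(M)$. Every lattice polytope $\Delta$ comes from a line bundle on some $X$, so $1-[\Delta]$ is nilpotent. Note that $X$ is a good compactification of $T$, with $\Lambda_X=(y-1)^n$.

\begin{lem}\label{lem:morelli}
For $F\in K(X)$ we have $\bI_X(F)(\alpha)=\chi(X,F\cdot[\mO_\alpha])$. The homomorphism $\mL(M)\to\mP(M)$ is injective.
\end{lem}

\begin{proof}
Line bundles span $K(X)$. So do the ample ones, because $[L](1-[L'])^{n+1}=0$ for all line bundles $L,L'$. We may therefore assume that $F=[\mO_X(A)]$ with $A$ ample and invariant, and that $\alpha$ is rational. The $\Q$-divisor $A+\dv\alpha$ is ample with polytope $P_A-\alpha$. By Demazure vanishing for $\Q$-divisors \cite[Thm.\ 9.3.5]{CLS}, its round-down has no higher cohomology. Its Euler characteristic is thus $|(P_A-\alpha)\cap M|=[P_A](\alpha)$.

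If $\bI_X(F)$ vanishes in $\mP(M)$, then $\chi(X,F\cdot G)=\Lat(\bI_X(F)\bI_X(G))=0$ for all $G$. By Riemann--Roch and Poincaré duality, $F$ is torsion. As $K(X)$ is torsion free, $F=0$.
\end{proof}

\section[The relative refined chi-y-genus]{The relative refined $\chi_y$-genus}\label{sec:genus}

We begin with rational twists, which can be defined using finite covers. For $r\geq1$, let $T_r=\Spec\C[\frac1rM]$, and let $G_r$ be the kernel of $T_r\to T$. If $Z$ is a variety over $T$, then $G_r$ acts on the étale cover $Z_r=Z\times_TT_r$. For $\alpha\in\frac1rM$, let $H^i_c(Z;\alpha)$ be the subspace of $H^i_c(Z_r,\C)$ on which $G_r$ acts as it does on the function $x^{-\alpha}$, and put
\begin{equation*}
\Phi_Z(\alpha)=\sum_{i,p}(-1)^i\dim\Gr_F^pH^i_c(Z;\alpha)\,y^p\ .
\end{equation*}
The cohomology of a finite quotient consists of the invariants, so this does not depend on $r$. It is additive in $Z$ by the long exact sequence for compact supports. We have $\Phi_Z(0)=\chi_y(Z)$. At $y=1$ we get the Euler characteristic of a local system of rank one, which is $e(Z)$ for every $\alpha$.

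The following computation is standard, compare \cite[\S3]{EV92} and \cite{Bud09}. We include it to fix the signs.

\begin{prop}\label{prop:formula}
If $\oV$ is a good compactification of a smooth quasi-projective variety $V$ over $T$, then
\begin{equation}\label{eq:formula}
\Phi_V(\alpha)=\chi\big(\oV,\Lambda_{\oV}\cdot[\mO_\alpha]\big)\ .
\end{equation}
\end{prop}

\begin{proof}
The normalization $\oV_r$ of $\oV$ in $V_r$ is toroidal. For a rational function $h$ on $\oV$, the function $hx^\alpha$ is regular on $\oV_r$ exactly where $\dv h+\dv\alpha\geq0$. Hence the direct image of $\mO_{\oV_r}$ is $\bigoplus_\alpha x^\alpha\mO_\alpha$, with $\alpha$ running through representatives of $\frac1rM/M$.

Choose a $G_r$-equivariant toroidal resolution $Y$ of $\oV_r$, with boundary $E$ and projection $\pi\colon Y\to\oV$. Then $\Omega^1_Y(\log E)=\pi^*\Omega^1_{\oV}(\log D)$. Since toric singularities are rational, $R\pi_*\mO_Y=\bigoplus_\alpha x^\alpha\mO_\alpha$. By Deligne's description of the Hodge filtration and Poincaré duality \cite{PS08}, the space $\Gr^p_FH^{p+q}_c(V_r,\C)$ is equivariantly dual to $H^{d-q}(Y,\Omega_Y^{d-p}(\log E))$. Thus $\Gr^p_FH_c^{p+q}(V;\alpha)$ is dual to
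\begin{equation*}
H^{d-q}\big(\oV,\Omega_{\oV}^{d-p}(\log D)\otimes\mO_\alpha\big)\ .
\end{equation*}
Summing the dimensions with the factors $(-1)^{p+q}y^p$ gives the claim.
\end{proof}

The right-hand side of \eqref{eq:formula} is defined for all real $\alpha$ and belongs to $\mP(M)[y]$. Every variety has a stratification into smooth quasi-projective pieces. Therefore $\Phi_Z$ always extends to a unique element of $\mP(M)[y]$, for which we keep the notation.

\begin{defn}
The \emph{relative refined $\chi_y$-genus} of a variety $Z$ over $T$ is
\begin{equation*}
\chi_y^T(Z)=(y-1)^{-n}\Phi_Z\ .
\end{equation*}
\end{defn}

Additivity and part (i) of Theorem \ref{thm:main} hold by construction. Additivity, \eqref{eq:formula}, and the Künneth formula give three further rules. First, $\Phi_{tZ}=\Phi_Z$. Secondly, if $Z'$ is a variety over another torus $T'$, then
\begin{equation}\label{eq:kunneth}
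\Phi_{Z\times Z'}(\alpha,\alpha')=\Phi_Z(\alpha)\Phi_{Z'}(\alpha')\ .
\end{equation}
Thirdly, let $h\colon T\to T'$ be a homomorphism, and let $h_*Z$ denote $Z$ viewed over $T'$. Then
\begin{equation}\label{eq:push}
\Phi_{h_*Z}(\alpha')=\Phi_Z(h^*\alpha')\ .
\end{equation}

We turn to part (ii).

\begin{prop}\label{prop:schoen}
If $Z\subseteq T$ is schön, then $\chi_y^T(Z)$ is the class defined in \cite{Gro17}.
\end{prop}

\begin{proof}
Let $k$ be the codimension of $Z$. Since $Z$ is schön, its closure $i\colon\overline Z\to X$ in a sufficiently fine smooth projective toric variety is transversal. Gross's class is by definition $\bI_X(F)$, where
\begin{equation*}
F=i_*\Big[\big(y^k\lambda_{-y^{-1}}[\mN^\vee_{\overline Z/X}]\big)^{-1}\Big]\in K(X)[[y]]\ .
\end{equation*}
By \eqref{eq:conormal} we have $(y-1)^nF=i_*\Lambda_{\overline Z}$. Lemma \ref{lem:morelli} and the projection formula now give
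\begin{equation*}
(y-1)^n\bI_X(F)(\alpha)=\chi\big(\overline Z,\Lambda_{\overline Z}\cdot[\mO_\alpha]\big)=\Phi_Z(\alpha)\ .\qedhere
\end{equation*}
\end{proof}

The product formula rests on the following identity in $K$-theory.

\begin{lem}\label{lem:key}
Let $Y$ be a smooth connected projective variety, let $g\colon Y\to\PP^1$ be a morphism which is not identically $0$ or $\infty$, and let $A$ be a $\Q$-divisor on $Y$. Then in $K(Y)$ we have
\begin{equation*}
\int_{\R/\Z}\big[\mO(\lfloor A+s\dv g\rfloor)\big]\,de(s)=\big[\mO(\lfloor A\rfloor)\big]\cdot g^*[\mO_{\mathrm{pt}}]\ .
\end{equation*}
\end{lem}

\begin{proof}
Write $\dv g=G_0-G_\infty$, where $G_0=g^*(0)$ and $G_\infty=g^*(\infty)$ are disjoint. For $0\leq s\leq1$, put
\begin{equation*}
a(s)=\big[\mO(\lfloor A+sG_0\rfloor-\lfloor A\rfloor)\big]\ ,\qquad
b(s)=\big[\mO(\lfloor A-sG_\infty\rfloor-\lfloor A\rfloor)\big]\ .
\end{equation*}
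The integrand is $[\mO(\lfloor A\rfloor)]\,a(s)b(s)$. The class $1-b(s)$ is that of the structure sheaf of an effective divisor supported on $G_\infty$. The line bundle defining $a(s)$ is trivial on this divisor. Hence $(1-a)(1-b)=0$, that is, $ab=a+b-1$.

The Euler integral of a step function $\phi$ over $(0,1]$ is the sum of its jumps from the left,
\begin{equation*}
\sum_{0<s\leq1}\big(\phi(s)-\phi(s^-)\big)\ .
\end{equation*}
The function $b-1$ is left continuous, so it contributes nothing. The function $a$ is right continuous, so its jumps add up to
\begin{equation*}
a(1)-a(0)=[\mO(G_0)]-1=g^*[\mO_{\mathrm{pt}}]\ .\qedhere
\end{equation*}
\end{proof}

\begin{prop}\label{prop:fibre}
Let $S=(\C^*)^k$, and let $Z$ be a variety over $T\times S$. For $s\in S$, view the fibre $Z_s$ as a variety over $T$. Then for all $s$ in a dense open subset of $S$ and all $\alpha\in\hT$,
\begin{equation*}
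\int_{\widehat S}\Phi_Z(\alpha,\beta)\,de(\beta)=(y-1)^k\,\Phi_{Z_s}(\alpha)\ .
\end{equation*}
\end{prop}

\begin{proof}
We may assume that $\alpha$ is rational and, by additivity, that $Z=V$ is smooth, connected, and quasi-projective. Choose a good compactification on which $V\to S$ extends to $g=(g_1,\dots,g_k)\colon\oV\to(\PP^1)^k$. Fubini's theorem and $k$ applications of Lemma \ref{lem:key} yield
\begin{equation}\label{eq:integral}
\int_{\widehat S}[\mO_{(\alpha,\beta)}]\,de(\beta)=[\mO_{(\alpha,0)}]\prod_{i=1}^kg_i^*[\mO_{\mathrm{pt}}]=[\mO_{(\alpha,0)}]\cdot g^*[\mO_s]
\end{equation}
for every $s\in S$.

Let $s$ be a regular value of $g$ and of its restrictions to all intersections of components of $D$. These $s$ form a dense open set, which does not depend on $\alpha$. The possibly empty fibre $Y=g^{-1}(s)$ is transversal with trivial normal bundle, and $g^*[\mO_s]=[\mO_Y]$. By \eqref{eq:conormal}, $\Lambda_{\oV}|_Y=(y-1)^k\Lambda_Y$. Multiply \eqref{eq:integral} by $\Lambda_{\oV}$, take Euler characteristics, and apply Proposition \ref{prop:formula} to both sides.
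\end{proof}

We can now prove part (iii), which completes the proof of Theorem \ref{thm:main}.

\begin{cor}\label{cor:product}
For varieties $f\colon Z\to T$ and $f'\colon Z'\to T$ and general $t\in T$, we have
\begin{equation*}
\chi_y^T(Z\times_TtZ')=\chi_y^T(Z)\cdot\chi_y^T(Z')\ .
\end{equation*}
\end{cor}

\begin{proof}
Map $Z\times Z'$ to $T\times T$ by $(z,z')\mapsto\big(f(z),f(z)f'(z')^{-1}\big)$. The fibre over a point $t$ of the second factor is $Z\times_TtZ'$. By \eqref{eq:kunneth} and \eqref{eq:push}, the function $\Phi$ of this variety over $T\times T$ is $(\alpha,\beta)\mapsto\Phi_Z(\alpha+\beta)\Phi_{Z'}(-\beta)$. Proposition \ref{prop:fibre} gives
\begin{equation*}
\Phi_Z\cdot\Phi_{Z'}=(y-1)^n\,\Phi_{Z\times_TtZ'}
\end{equation*}
in $\mP(M)[y]$. Divide by $(y-1)^{2n}$.
\end{proof}

\begin{rem}
Theorem \ref{thm:main} holds over any algebraically closed field of characteristic $0$. One defines $\Phi_Z$ by summing \eqref{eq:formula} over a stratification. Independence of the choices is a statement about finitely many varieties at a time, so it follows from the complex case by the Lefschetz principle. The remaining arguments are algebraic.
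\end{rem}

\begin{example}\label{ex:parabola}
The homomorphism $(x_1,x_2)\mapsto(x_1,x_2^2)$ maps the line $x_2=x_1-1$ isomorphically onto the parabola $C\colon x_2=(x_1-1)^2$. By \eqref{eq:hyp} and \eqref{eq:push},
\begin{equation*}
\chi_y^T(C)=\Big(1+\big[\{(0,\tfrac12)\}\big]\Big)\frac{1-[P]}{1-[P]y}\ ,\qquad P=\conv\{(0,0),(1,0),(0,\tfrac12)\}\ ,
\end{equation*}
as power series in $y$. The denominator $2$ is the order of tangency of $C$ with the toric boundary.
\end{example}

\section{The ring of values}\label{sec:values}

This section proves Theorem \ref{thm:optimal}. We start with part (i).

\begin{prop}\label{prop:span}
The $\Z[y,(y-1)^{-1}]$-span $R_T$ of the classes $\chi_y^T(Z)$ is all of $\mP(M)[y,(y-1)^{-1}]$.
\end{prop}

\begin{proof}
By Theorem \ref{thm:main}, $R_T$ is a subring with unit $\chi_y^T(T)$. For every lattice polytope $\Delta$ it contains the nilpotent element $h=(1-[\Delta])/(1-[\Delta]y)$. Hence it contains
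\begin{equation*}
[\Delta]=(1-h)\sum_{i\geq0}(hy)^i\ .
\end{equation*}
By \eqref{eq:push}, restriction of functions to $\hT\times\{0\}$ maps $R_{T\times S}$ to $R_T$ for every torus $S$. We will obtain all rational polytopes in this way.

Let $P=\conv\{v_1,\dots,v_l\}$ with $rv_i\in M$ and $r\geq2$. Let $S$ have character lattice $L=(\Z^r/\Z(1,\dots,1))^l$. Write $u_{ij}\in L$ for the image of the $j$-th basis vector in the $i$-th factor. Let $\Delta\subseteq M_\R\times L_\R$ be the convex hull of the lattice points
\begin{equation*}
w_{i1}=(rv_i,u_{i1})\ ,\qquad w_{ij}=(0,u_{ij})\quad(j\geq2)\ .
\end{equation*}
A convex combination $\sum\lambda_{ij}w_{ij}$ has its second component in $L$ if and only if all differences $\lambda_{ij}-\lambda_{ij'}$ are integers. Then either it is one of the $w_{ij}$, or $\lambda_{ij}=\lambda_i/r$ does not depend on $j$. In the latter case it equals $(\sum\lambda_iv_i,0)$. So $[\Delta]$ restricts to $[P]+lr\,[\{0\}]$, and $[P]\in R_T$.
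\end{proof}

Part (ii) is an immediate consequence.

\begin{cor}
We have $\chi_y^T(Z)=\chi_y^T(Z')$ if and only if $\chi_y(Z\times_TtY)=\chi_y(Z'\times_TtY)$ for every variety $Y$ over $T$ and general $t$.
\end{cor}

\begin{proof}
Put $\phi=\chi_y^T(Z)-\chi_y^T(Z')$. By Theorem \ref{thm:main}, the second condition says that $\Lat(\phi\cdot\chi_y^T(Y))=0$ for all $Y$. This holds if $\phi=0$. Conversely, by Proposition \ref{prop:span} it implies $\phi(\alpha)=\Lat(\phi\cdot[\{-\alpha\}])=0$ for all rational $\alpha$.
\end{proof}

It is still conceivable that a coarser invariant, defined only for subvarieties, could take its values in $\mL(M)[[y]]$. Part (iii) excludes this.

\begin{prop}\label{prop:nogo}
Let $n\geq3$ and $r\geq1$. No assignment $Z\mapsto c(Z)\in\mP_r(M)_\Q[[y]]$ on the smooth closed subvarieties of $T$ satisfies \eqref{eq:hyp} and parts (i) and (iii) of Theorem \ref{thm:main}.
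\end{prop}

\begin{proof}
Suppose that $c$ exists. Let $Z$ be the smooth hypersurface $x_2=(x_1-1)^{2r}$. Write the constant term of $c(Z)$ as a finite sum $\sum_iq_i[P_i]$, where $q_i\in\Q$ and the $P_i$ have vertices in $\frac1rM$. For positive integers $k$ and $l$, intersect $Z$ successively with general translates of the $n-2$ hypersurfaces
\begin{equation*}
x_1x_2^kx_3^{kl}=1\ ,\quad x_4=1\ ,\quad\dots\ ,\quad x_n=1\ .
\end{equation*}
We compute $\chi_0$ of the resulting smooth curve $C_{k,l}$ in two ways.

The curve is the cyclic étale cover of degree $kl$ of $\PP^1\setminus\{0,1,\infty\}$ on which $x_1(x_1-1)^{2rk}x_3^{kl}$ is constant. Its Euler characteristic is $-kl$. Its smooth compactification has one point over $0$, it has $k\gcd(2r,l)$ points over $1$, and it has $\gcd(2rk+1,kl)\leq l$ points over $\infty$. A smooth curve $C$ with $p$ punctures has $\chi_0(C)=(e(C)-p)/2$. Therefore
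\begin{equation}\label{eq:limit}
\lim_{k\to\infty}\frac{\chi_0(C_{k,l})}k=-\frac{l+\gcd(2r,l)}2\ .
\end{equation}

On the other hand, the Newton polytopes of the $n-2$ hypersurfaces are segments $[0,m_\nu]$, and the $m_\nu$ form a basis of the kernel of the surjection
\begin{equation*}
\pi\colon\Z^n\to\Z^2\ ,\qquad a\mapsto(a_2-ka_1,\ a_3-la_2)\ .
\end{equation*}
The product of the classes $[\,[0,m_\nu]\,]-1$ comes from the half-open parallelepiped spanned by this basis. It is thus the indicator function of the kernel of $\hT\to\R^2/\Z^2$. Multiplying it by $[P]$ and applying $\Lat$ gives $e(P\cap\pi^{-1}(\Z^2))=|\pi(P)\cap\Z^2|$. The three assumed properties, at $y=0$, therefore give
\begin{equation}\label{eq:count}
\chi_0(C_{k,l})=\sum_iq_i\,|\pi(P_i)\cap\Z^2|\ .
\end{equation}

Let $P$ be one of the $P_i$, and let $Q_l$ be its image under $a\mapsto(a_1,a_3-la_2)$. Let $w_l(j)$ be the length of the horizontal slice of $Q_l$ at height $j$. For fixed $l$, the slice of $\pi(P)$ at height $j$ has length $kw_l(j)+O(1)$, and it is empty outside a bounded range of $j$. Hence
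\begin{equation*}
\lim_{k\to\infty}\frac{|\pi(P)\cap\Z^2|}k=\sum_{j\in\Z}w_l(j)\ .
\end{equation*}

We claim that this sum is a rational function of $l$ for all large $l\in r\Z$. The heights of the images of the vertices of $P$ are affine functions of $l$, and their fractional parts are constant on $r\Z$. For large $l$, their order and the combinatorial type of $Q_l$ are constant, since both are determined by signs of polynomials in $l$. Between two consecutive heights, $w_l(j)$ is affine in $j$, with coefficients rational in $l$. So the sum splits into a fixed number of arithmetic progressions whose limits are affine in $l$. This proves the claim.

By \eqref{eq:limit} and \eqref{eq:count}, $\gcd(2r,l)$ is a rational function of $l$ for large $l\in r\Z$. But it alternates between $r$ and $2r$, a contradiction.
\end{proof}

\begin{rem}
The bound $n\geq3$ is sharp. For $n\leq1$, all closed subvarieties are schön. For $n=2$, assign to a closed subvariety of dimension one the class \eqref{eq:hyp} of the Newton polygon of its curve part, plus the multiple of $\chi_y^T(\mathrm{pt})$ required by (i). The correction term annihilates the classes of curves and points, and the product formula reduces to Bernstein's theorem.
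\end{rem}

\section{Refined Tropicalizations}\label{sec:trop}

Let $Z^*(N_\R)_\Q=\varinjlim_X A^*(X)_\Q$ be the ring of tropical fan cycles \cite{FS97}, and let $\deg$ denote the weight at the origin. Write $\mT(P)$ for the tropical hypersurface of a polytope $P$. By \cite{JY16}, the rule $[P]\mapsto\exp\mT(P)$ defines a ring homomorphism on McMullen's algebra of rational polytopes modulo all rational translations. This algebra is a quotient of $\mP(M)$, so the tropical Chern character used in \cite{Gro17} extends to
\begin{equation*}
\cht\colon\mP(M)\to Z^*(N_\R)_\Q\ .
\end{equation*}
Let $\sigma$ be a cone in a fan refining the normal fan of $P$. The weight of $\cht[P]$ at $\sigma$ is the $(n-\dim\sigma)$-dimensional lattice volume $\vol_\sigma(P^\sigma)$ of the face $P^\sigma$ selected by $\sigma$. In particular, $\deg\cht(\phi)$ is the integral $\int_{\hT}\phi\,d\alpha$ with respect to the Haar probability measure.

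\begin{defn}
The \emph{refined tropicalization} of a variety $Z$ over $T$ is
\begin{equation*}
\Trop_y(Z)=\cht\big(\chi_y^T(Z)\big)\in Z^*(N_\R)_\Q[y,(y-1)^{-1}]\ .
\end{equation*}
We write $\Trop_y(Z)=\sum_j(y-1)^{-j}\tau_j(Z)$ with $\tau_j(Z)$ of codimension $j$, and put $\tau(Z)=\sum_j\tau_j(Z)$.
\end{defn}

By Theorem \ref{thm:main}, both $\Trop_y$ and $\tau$ are additive, and multiplicative on intersections of general translates. Moreover,
\begin{equation}\label{eq:degree}
\deg\tau(Z)=\int_{\hT}\Phi_Z\,d\alpha\in\Q[y]\ ,\qquad\deg\tau(Z)|_{y=1}=e(Z)\ .
\end{equation}
Esterov's class $\langle Z\rangle\in Z^*(N_\R)_\Q$ of a subvariety is also additive and multiplicative. It has degree $e(Z)$, and it equals $\mT(\Delta)/(1+\mT(\Delta))$ for a generic hypersurface with Newton polytope $\Delta$ \cite[\S2]{Est18}.

\begin{prop}
Let $Z\subseteq T$ be a subvariety of pure codimension $k$.
\begin{enumerate}[label=(\roman*)]
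\item The cycle $\tau(Z)$ is a polynomial in $y$, and $\tau(Z)|_{y=1}=\langle Z\rangle$.
\item The top-dimensional part of $\Trop_y(Z)$ is $(y-1)^{-k}\Trop(Z)$.
\item The supports of $\Trop_y(Z)$ and $\Trop(Z)$ agree.
\end{enumerate}
\end{prop}

\begin{proof}
Choose $X$ so fine that all cycles in the statement are defined on its fan and $\Trop(Z)$ is the class of $\overline Z$. Let $\theta$ be an ample class, and let $H\subseteq T$ be cut out by a general section. By \eqref{eq:hyp},
\begin{equation*}
\tau(H)=\frac{\eta}{1+y\eta}\ ,\qquad\text{where}\quad\eta=\sum_{i\geq1}\frac{(y-1)^{i-1}\theta^i}{i!}\ .
\end{equation*}
Thus $\tau(H)\in\theta+\theta^2\Q[y,\theta]$ and $\tau(H)|_{y=1}=\langle H\rangle$. Ample classes generate the ring $A^*(X)_\Q$, so the products $\tau(H_1)\cdots\tau(H_m)$ with $m\geq0$ span $A^*(X)_\Q[y]$ over $\Q[y]$. For general $H_i$ we have
\begin{equation}\label{eq:pairing}
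\deg\big(\tau(Z)\tau(H_1)\cdots\tau(H_m)\big)=\deg\tau(Z\cap H_1\cap\dots\cap H_m)\ .
\end{equation}
By \eqref{eq:degree}, this is a polynomial whose value at $1$ is $\deg(\langle Z\rangle\langle H_1\rangle\cdots\langle H_m\rangle)$. Poincaré duality gives (i).

For (ii), let $j\leq k$, assume inductively that $\tau_i(Z)=0$ for $i<j$, and take $m=n-j$. The left-hand side of \eqref{eq:pairing} is $\deg(\tau_j(Z)\theta_1\cdots\theta_m)$. The intersection on the right is empty if $j<k$. It consists of $\deg(\Trop(Z)\theta_1\cdots\theta_m)$ points if $j=k$. Hence $\tau_j(Z)=0$ for $j<k$, and $\tau_k(Z)=\Trop(Z)$.

Part (ii) gives one inclusion in (iii). For the other, let $\rho$ be a rational ray not contained in $|\Trop(Z)|$, and refine the fan so that it contains $\rho$. Then $\overline Z$ misses the divisor $D_\rho$ \cite[Lemma 2.2]{Tev07}. Choose $A$ such that $A$ and $A+D_\rho$ are ample, with polytopes $\Delta,\Delta'$ and general members $H,H'$.

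Let $V$ be a piece of a smooth stratification of $Z$, with a good compactification mapping to $X$. Both $A$ and $A+D_\rho$ pull back to the same line bundle $L$ on $\oV$. The preimages of $H$ and $H'$ are transversal by Bertini's theorem. So \eqref{eq:conormal} and \eqref{eq:formula} give
\begin{equation*}
\Phi_{V\cap H}(\alpha)=\chi\Big(\oV,\ \Lambda_{\oV}\cdot\frac{1-[L]}{1-[L]y}\cdot[\mO_\alpha]\Big)=\Phi_{V\cap H'}(\alpha)\ .
\end{equation*}
Summing over the pieces and using Theorem \ref{thm:main}, we get
\begin{equation*}
0=\chi_y^T(Z\cap H)-\chi_y^T(Z\cap H')=\chi_y^T(Z)\cdot\frac{(1-y)([\Delta']-[\Delta])}{(1-[\Delta]y)(1-[\Delta']y)}\ .
\end{equation*}
The tropical Chern character of the last factor is a unit times $D_\rho$. Hence $\Trop_y(Z)\cdot D_\rho=0$, and all cones containing $\rho$ have weight zero.
\end{proof}

Next we prove the criterion for the product formula.

\begin{proof}[Proof of Theorem \ref{thm:range}]
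Applying $\cht$ shows that (a) implies (b). General hyperplanes are general translates of $H=V(1+x_1+\dots+x_n)$. By \eqref{eq:degree}, $e_j(Y)$ is therefore the value of $\deg(\tau(Y)\tau(H)^j)$ at $y=1$. So it depends only on $\Trop_y(Y)$, and (b) implies (c).

Assume (c), and put $d=\dim Z+\dim Z'-n$. Let $U\subseteq T$ be a dense open set of points $t$ for which (c) and Corollary \ref{cor:product} hold and $\dim(Z\cap tZ')\leq d$. A nonempty subvariety of dimension $s$ has $e_s>0$, so (c) implies $\dim(Z\cap Z')\leq d$. If $d<0$, both sides of (a) vanish. Otherwise, choose a smooth curve $B\subseteq T$ through $1$ with $B\setminus\{1\}\subseteq U$, and let
\begin{equation*}
W=\{(z,b)\in T\times B: z\in Z\cap bZ'\}\ .
\end{equation*}
This set is locally defined by $n-d$ equations, and its fibres $W_b$ have dimension at most $d$. It is therefore empty or the support of a local complete intersection of pure dimension $d+1$.

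Fix $r$, and consider the étale cover $\widetilde W=W\times_TT_r$. The complex $\Q_{\widetilde W}[d+1]$ is perverse \cite[Thm.\ 5.1.20]{Dim04}. The morphism $\iota\colon\widetilde W\to\PP^n\times B$ is affine and quasi-finite, so $\mathcal K=R\iota_!\Q_{\widetilde W}[d+1]$ is perverse as well \cite[Cor.\ 4.1.3]{BBD}. Let $\varphi\mathcal K$ be its perverse sheaf of vanishing cycles on $\PP^n\times\{1\}$. The stalkwise Euler characteristic of $\varphi\mathcal K$ is the constructible function
\begin{equation*}
\gamma=\pm r^n\big(\psi(1_W)-1_{W_1}\big)\ ,
\end{equation*}
where $\psi$ denotes specialization of constructible functions.

Let $c_*$ be MacPherson's Chern class transformation, with values in $H_*(\PP^n)$. By Verdier's specialization theorem \cite{Ver81}, $c_*(\psi(1_W))=c_*(1_{W_b})$ for $b\neq1$ near $1$. By \cite{Alu13}, the class $c_*(1_Y)$ of a locally closed $Y\subseteq\PP^n$ is determined by the numbers $e_j(Y)$. So (c) gives $c_*(\gamma)=0$.

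Suppose that $\varphi\mathcal K\neq0$, and let $s$ be the dimension of its support. At the general point of each $s$-dimensional component $Y_i$ of the support, $\varphi\mathcal K$ is a local system of some rank $m_i>0$, placed in degree $-s$. The part of $c_*(\gamma)$ of dimension $s$ is then $(-1)^s\sum m_i[Y_i]\neq0$. This contradiction shows that $\varphi\mathcal K=0$.

Vanishing cycles commute with proper direct images. It follows that the spaces $H^i_c(\widetilde W_b,\Q)$ form local systems near $b=1$. By Saito's theory \cite{Sai90,Sai00}, these underlie variations of mixed Hodge structure whose fibres carry Deligne's mixed Hodge structures. The group $G_r$ acts on these variations, so its eigenspaces on $\Gr_F^p$ have constant dimension. Thus $\Phi_{W_1}(\alpha)=\Phi_{W_b}(\alpha)$ for $\alpha\in\frac1rM$ and $b$ near $1$. Since $b\in U$ for $b\neq 1$, the two sides of (a) agree on $\frac1rM$. As $r$ was arbitrary, (a) follows.
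\end{proof}

For schön $Z$, Gross recovers $\chi_y(Z)$ by integrating $\Trop_y(Z)$ against a Todd measure. This integral corresponds to $\Lat$ under the isomorphism $\cht\colon\mL(M)_\Q\to Z^*(N_\R)_\Q$ \cite[\S4]{Gro17}. By Proposition \ref{prop:nogo}, for $n\geq 3$ his formula cannot hold for any multiplicative extension of $\Trop_y$ to all subvarieties. We finish by showing that it does hold once the weights are split according to the positions of the faces relative to the lattice.

Write $\chi_y^T(Z)=\sum_iq_i[P_i]$ with $q_i\in\Z[y,(y-1)^{-1}]$, and let $\Sigma$ be a complete fan refining the normal fans of the $P_i$. For $\sigma\in\Sigma$, the face $P_i^\sigma$ maps to a single rational point $\xi_i$ of $M_\R/(M+\sigma^\perp)$. Put
\begin{equation*}
\omega(\sigma,\xi)=\sum_{i:\ \xi_i=\xi}q_i\vol_\sigma(P_i^\sigma)\ .
\end{equation*}
This is the Haar integral of $\sum q_i[P_i^\sigma]$ over the fibre of $\hT$ above $\xi$. Passing to the face in a fixed direction respects linear relations among indicator functions, so $\omega$ does not depend on the chosen expression. The sum $\sum_\xi\omega(\sigma,\xi)$ is the weight of $\Trop_y(Z)$ at $\sigma$.

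Given a rational scalar product, Berline and Vergne \cite{BV07} attach a number $\mu(\mathfrak a)\in\Q$ to every rational affine cone $\mathfrak a$ in a rational quotient of $M_\R$. This number is invariant under lattice translations, it vanishes if $\mathfrak a$ contains a line, and it is a valuation on cones with a common apex. For every rational polytope they prove
\begin{equation*}
|P\cap M|=\sum_F\mu(\mathfrak t_F)\vol(F)\ ,
\end{equation*}
where $F$ runs through the faces of $P$, and $\mathfrak t_F$ is the tangent cone of $P$ along $F$ modulo the directions of $F$. Put $\mu(\sigma,\xi)=\mu(\xi+\sigma^\vee/\sigma^\perp)$.

\begin{cor}\label{cor:todd}
For every variety $Z$ over $T$ we have
\begin{equation*}
\chi_y(Z)=(y-1)^n\sum_{\sigma\in\Sigma}\sum_\xi\omega(\sigma,\xi)\,\mu(\sigma,\xi)\ .
\end{equation*}
\end{cor}

\begin{proof}
Duality of cones respects linear relations among indicator functions, and it takes cones of smaller dimension to cones containing a line. Hence $\mu(\sigma,\xi)$ is additive under subdivisions of $\sigma$. The formula of Berline and Vergne thus reads $\Lat[P_i]=\sum_\sigma\vol_\sigma(P_i^\sigma)\mu(\sigma,\xi_i)$. Now apply part (i) of Theorem \ref{thm:main}.
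\end{proof}

\begin{example}
For the parabola $C$ of Example \ref{ex:parabola}, the weight at the origin is $-\frac12(y+1)(y-1)^{-2}$. Each of the rays through $(1,0)$, $(0,1)$, and $(-1,-2)$ has weight $(y-1)^{-1}$ at $\xi=0$. The ray through $(0,1)$ has a second weight $(y-1)^{-1}$ at $\xi=\frac12$, and all other weights vanish. We have $\mu=1$ at the origin, while $\mu(\rho,0)=\frac12$ and $\mu(\rho,\frac12)=0$ for a ray $\rho$. Corollary \ref{cor:todd} gives
\begin{equation*}
\chi_y(C)=\tfrac32(y-1)-\tfrac12(y+1)=y-2\ ,
\end{equation*}
in agreement with $C\cong\PP^1\setminus\{0,1,\infty\}$. Ignoring $\xi$ would give $\frac12(3y-5)$, which does not even have integer coefficients.
\end{example}

\end{document}
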